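\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\begin{document}
\title{THE DMPK EQUATION AT ALL LENGTHS OF THE LOCALIZED REGIME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a weakly disordered wire with $N$ non-equivalent channels and comparable scattering rates follows the DMPK predictions for all positive moments of the conductance throughout the localized regime. The relative error in the exponents is $O(1/N)$, uniformly in the length $L$. In particular, the mean conductance equals $(L/\xi)^{-3/2}\exp\{-[1+O(1/N)]L/2\xi\}$, up to constant factors, for every $L\ge\xi$. Here $\xi$ is the sum of the transport mean free paths of the channels times the symmetry index $\beta=1,2$. For thick tight-binding wires at small fixed disorder it follows that the mean conductance decays $4+O(1/N)$ times more slowly than the typical one.
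\end{abstract}
\maketitle

The DMPK equation \cite{D,MPK} describes a disordered wire with $N$ channels by a single mean free path (mfp) $\ell$. It yields the universal conductance fluctuations of the metallic regime \cite{Mello} and the localization length $(\beta N+2-\beta)\ell$, where $\beta$ is the symmetry index \cite{Been}. It rests on an isotropy assumption which a tight-binding wire violates, since its channels have different velocities. Heinrichs \cite{H} has argued that the equation nevertheless describes the localized regime of such a wire, provided $\ell$ is replaced by a length $\ell_0$ defined from the reflection matrix of a short sample,
\begin{equation}\label{l0}
1/\ell_0=\Tr\langle rr^\dagger\rangle/2L\quad .
\end{equation}

A difficulty with any such statement is that the localized regime extends to arbitrarily large lengths $L$, where averages are dominated by exponentially rare samples. Put $s=L/\xi$, with $\xi$ the localization length. The behaviour expected from the DMPK equation for the moments $\langle g^\nu\rangle$ of the conductance is, up to constant factors,
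\begin{equation}\label{F}
F_\nu(s)=\begin{cases}
e^{-2\nu(1-\nu)s}, & 0<\nu<1/2,\\
s^{-1/2}e^{-s/2}, & \nu=1/2,\\
s^{-3/2}e^{-s/2}, & \nu>1/2.
\end{cases}
\end{equation}
This is classical for one channel \cite{Abr}. For thick isotropic wires the first two moments follow from the $\sigma$ model and from the DMPK equation \cite{Zirn}.

Less is known for non-equivalent channels. Field theory and microscopic models predict that $\xi$ is $\beta$ times the Drude conductivity of the wire \cite{EL}, and generalized scaling equations have been studied in \cite{MT}. On the rigorous side, Schulz-Baldes \cite{SB} bounded the smallest Lyapunov exponent of the weakly disordered strip from below by a multiple of $1/N$. The weak-disorder limit of the transfer matrix was constructed in \cite{BDR}, where the DMPK equation arises when the velocities become equal. Recently Ghosal and Remy \cite{GR} obtained the unitary DMPK diffusion for Gaussian block band matrices at fixed $L/\xi$, and Grabsch \cite{Gr} found the exact Lyapunov spectrum for an isotropic matrix potential. However, neither a limit law at fixed $L/\xi$ nor a Lyapunov exponent controls the rare samples behind \eqref{F}. Here we prove \eqref{F} without isotropy, uniformly in $L$.

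We describe the wire by the transfer matrix $M$ of the right- and left-moving amplitudes. At weak disorder it obeys the Stratonovich equation
\begin{equation}\label{M}
dM=\begin{pmatrix}dA&dB\\ dB^\dagger&dA'\end{pmatrix}M\quad,\qquad M(0)=1\quad .
\end{equation}
The $N\times N$ matrices $dA,dA'$ are anti-Hermitian with zero diagonal. For $\beta=1$ one has in addition $dA'=\overline{dA}$ and $dB=dB^T$. Apart from these constraints the entries are independent circular complex Brownian increments, with
\[
\langle|dA_{ij}|^2\rangle=\langle|dA'_{ij}|^2\rangle=f_{ij}\,dx\quad,\qquad
\langle|dB_{ij}|^2\rangle=b_{ij}\,dx\quad .
\]
The forward and backward rates $f$ and $b$ are symmetric matrices, and $f_{ii}=0$. We assume only that, for some constant $K$,
\begin{equation}\label{hyp}
0\le f_{ij}\le K/N\quad,\qquad b_{ij}\ge 1/KN\quad,\qquad \|b\|_*\le K/N\quad .
\end{equation}
The norm $\|\cdot\|_*$ is recalled in \cite{norm}. It bounds every entry, and for a positive semidefinite matrix it is just the largest diagonal entry. We show below that tight-binding wires with all modes propagating are of this type. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $K$, while $c_\nu,C_\nu$ may also depend on $\nu$.

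The transport mfp's $\ell_i$ of the channels solve the Boltzmann equation
\begin{equation}\label{Boltz}
\sum_j\left[f_{ij}(\ell_i-\ell_j)+b_{ij}(\ell_i+\ell_j)\right]=2\quad ,
\end{equation}
whose matrix is positive definite. We define
\begin{equation}\label{xi}
\sigma=\sum_i\ell_i\quad,\qquad \xi=\beta\sigma\quad,\qquad s=L/\xi\quad .
\end{equation}
Our main result concerns the conductance $g=\Tr(M_{22}^\dagger M_{22})^{-1}$ between ideal leads. \emph{There is an $N_0$, depending only on $K$, such that for all $N\ge N_0$, all $L\ge\xi$ and all $\nu>0$,}
\begin{equation}\label{main}
c_\nu\,e^{-C\nu s/N}\le\frac{\langle g^\nu\rangle}{F_\nu(s)}\le C_\nu\,e^{C\nu s/N}\quad .
\end{equation}

The proof has four steps. We first feed the wire through a single mode, and find that its transmission is exactly a one-channel DMPK process run with a random clock. We then show that the clock is nearly deterministic, even on exponentially rare events. The third step deduces the moments for this contact, and the fourth passes to ideal leads.

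For the first step, terminate the wire on the left by a contact with reflection matrix $r_0$, where $\|r_0\|\le1$ and $r_0=r_0^T$ if $\beta=1$. An ideal lead has $r_0=0$. Choose $t_0,t_0'$ with $t_0t_0^\dagger=1-r_0r_0^\dagger$ and $t_0'^\dagger t_0'=1-r_0^\dagger r_0$. The reflection matrix seen from the right and the two transmission matrices are
\begin{equation}\label{rt}
r=(M_{11}r_0+M_{12})Z\quad,\qquad t=(M_{11}-rM_{21})t_0\quad,\qquad t'=t_0'Z\quad ,
\end{equation}
with $Z=(M_{21}r_0+M_{22})^{-1}$. Flux conservation gives $tt^\dagger=1-rr^\dagger$ and $t'^\dagger t'=1-r^\dagger r$. Let $\gamma$ be the diagonal matrix with entries $\gamma_i=\sum_j(f_{ij}+b_{ij})\in[1/K,2K]$, and let $\circ$ denote the entrywise product. In It\^o form, \eqref{M} gives
\begin{subequations}\label{Ito}
\begin{align}
dr&=d\zeta-\tfrac12(\gamma r+r\gamma)\,dx-\delta_{\beta1}\,f\circ r\,dx\quad,\\
d\zeta&=dB+dA\,r-r\,dA'-r\,dB^\dagger r\quad,\\
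dt&=(dA-r\,dB^\dagger)t-\tfrac12\gamma t\,dx\quad,\\
dt'&=-t'(dA'+dB^\dagger r)-\tfrac12t'\gamma\,dx\quad .
\end{align}
\end{subequations}
We shall often use that, by \eqref{hyp}, for any matrix $Y$,
\begin{equation}\label{noise}
\langle|\Tr Y\,dA|^2\rangle,\ \langle|\Tr Y\,dA'|^2\rangle,\ \langle|\Tr Y\,dB|^2\rangle\ \le\ \frac{2K}{N}\Tr(Y^\dagger Y)\,dx\quad .
\end{equation}

We speak of a point contact of transparency $T\in(0,1]$ if $1-r_0^\dagger r_0$ has rank one and trace $T$. Then $t=\sqrt\tau\,u$ and $t'=\sqrt\tau\,u'^\dagger$, where $u,u'$ are unit vectors and $\tau$ is the transmission. Moreover $r^\dagger u=\sqrt{1-\tau}\,u'$ up to a phase. Since $|ry|^2=|y|^2-\tau|u'^\dagger y|^2$ for every vector $y$, the terms containing $\gamma$ cancel in $d|t|^2$. There remains
\begin{equation}\label{tau}
d\tau=-\theta\tau^2dx+\tau\sqrt{2\theta(1-\tau)}\,dW\quad,\qquad
\theta\,dx=\langle|u'^\dagger dB^\dagger u|^2\rangle\quad ,
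\end{equation}
with $W$ a standard Brownian motion. Put $p_i=|u_i|^2$ and $p_i'=|u_i'|^2$. For $\beta=1$ one has $u'=\bar u$ up to a phase, so that in both classes \cite{clock}
\begin{equation}\label{theta}
\theta=\frac2\beta\,p'\cdot bp-\delta_{\beta1}\sum_ib_{ii}p_i^2\ \in\ \left[\frac1{KN},\frac{2K}N\right]\quad .
\end{equation}
A change of time now gives
\begin{equation}\label{change}
\tau(L)=\eta(\Theta)\quad,\qquad\Theta=\int_0^L\theta\,dx\quad ,
\end{equation}
where $\eta(\vartheta)$ starts at $T$ and has the generator ${\cal G}=\eta^2\partial_\eta(1-\eta)\partial_\eta$. This generator fixes the law of $\eta$, by the Yamada--Watanabe theorem. It is that of the one-channel DMPK equation with unit mfp. The clock $\Theta$ is a stopping time of the time-changed filtration.

In the second step we prove that, for every point contact, $s\ge1/2$ and $\delta\ge C/N$,
\begin{equation}\label{conc}
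\text{Prob}\left(|\Theta-2s|>2s\delta\right)\le4\exp(-cN^2\delta^2s)\quad .
\end{equation}
We begin with the equations for $p$, $p'$ and $R_{ij}=|r_{ij}|^2$. Let $D=f-\gamma$ and
\[
\cR(R)=b+DR+RD+RbR\quad .
\]
Write $[y]$ for the quadratic variation of $y$ per unit length. For real vectors $\alpha,\alpha'$, which we also view as diagonal matrices, \eqref{Ito} implies
\begin{subequations}\label{weak}
\begin{align}
\text{drift of }\alpha\cdot p&=\alpha\cdot(D+Rb)p+O(|\alpha|_\infty/N)\quad,\label{wa}\\
\text{drift of }\alpha\cdot R\alpha'&=\alpha\cdot\cR(R)\alpha'+O(|\alpha|_\infty|\alpha'|_\infty)\quad,\label{wb}\\
[\alpha\cdot p]\le\frac CN\sum_i\alpha_i^2p_i\quad,&\qquad
[\alpha\cdot R\alpha']\le\frac CN\sum_{ij}\alpha_i^2R_{ij}\alpha_j'^2\quad .\label{wc}
\end{align}
\end{subequations}
The same holds for $p'$ with $R^T$ in place of $R$.

Indeed, the two martingale parts are $2\,\text{Re}\,u^\dagger(\alpha-\alpha\cdot p)(dA-r\,dB^\dagger)u$ and $2\,\text{Re}\Tr(\alpha r\alpha')^\dagger d\zeta$. Hence \eqref{wc} follows from \eqref{noise}. For $\beta=2$ the drift of $|t_i|^2$ is exactly $\tau((D+Rb)p)_i$, and that of $R$ is exactly $\cR(R)$. Division by $\tau$ adds terms $O(|\alpha|_\infty/N)$ to \eqref{wa}, by \eqref{noise} and \eqref{tau}. For $\beta=1$, \eqref{wa} contains the further term
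\[
\sum_{k\ne l}b_{kl}\,\bar u_k(r^T\alpha\bar r)_{kl}u_l\quad ,
\]
which is $O(|\alpha|_\infty/N)$ because $\|b\circ Y\|\le K\|Y\|/N$. The further terms in \eqref{wb} are
\[
2\sum_i\alpha_i\alpha_i'(fR)_{ii}-2\sum_{ij}\alpha_i\alpha_j'f_{ij}R_{ij}
+\sum_{k\ne l}b_{kl}(r^T\alpha\bar r)_{kl}(r\alpha'r^\dagger)_{lk}\quad .
\]
Each is $O(|\alpha|_\infty|\alpha'|_\infty)$, the last one by the Cauchy--Schwarz inequality.

We next need the classical reflection matrix of a semi-infinite wire \cite{Chandra}. Let $e=(1,\ldots,1)^T$, so that $(b+D)e=0$. For small $\kappa>0$ the map $S\mapsto S+\kappa\cR(S)$ preserves the symmetric doubly stochastic matrices. By Brouwer's theorem one of them satisfies $\cR(S)=0$, that is,
\begin{equation}\label{S}
S_{ij}=\frac{(b+fS+Sf+SbS)_{ij}}{\gamma_i+\gamma_j}\quad .
\end{equation}
It follows that $c/N\le S_{ij}\le C/N$. The matrix $1/(\gamma_i+\gamma_j)$ is positive semidefinite, so \eqref{S} and \cite{norm} also give $\|S\|_*\le C/N$.

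The matrix $Q=D+Sb$ has positive off-diagonal entries and vanishing column sums. Its kernel is therefore spanned by a probability vector $\pi$. From $\gamma\pi=(f+Sb)\pi$ we get $c/N\le\pi_i\le C/N$. To relate $\pi$ to \eqref{Boltz}, which reads $(b-D)\ell=2e$, we use two consequences of $\cR(S)=0$,
\begin{align*}
Q(1+S)&=-(1-S)(b-D)\quad,\\
(1+S)b(1+S)&=S(b-D)+(b-D)S\quad .
\end{align*}
Applied to the vector $\ell$, the first gives $(1+S)\ell=2\sigma\pi$. The second then gives $4\sigma^2\pi\cdot b\pi=4\sigma$. Thus
\begin{equation}\label{Milne}
\pi\cdot b\pi=1/\sigma\quad,\qquad N/K\le\sigma\le KN\quad .
\end{equation}

Now put $\hat S=S-\epsilon\pi\pi^T$, where $\epsilon=cN$ is small enough for $\hat S$ to have non-negative entries. Its row sums are $1-\epsilon\pi_i$, so $\|\hat S\|\le1-c$. Also $\|R\|\le1$, since $R$ is doubly substochastic. From $Q\pi=0$ and \eqref{Milne},
\begin{equation}\label{Shat}
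\cR(\hat S)=\epsilon^2\pi\pi^T/\sigma\quad .
\end{equation}
The central quantity of the proof is
\begin{equation}\label{Psi}
\Psi=p'\cdot Xp\quad,\qquad X=G\hat S=\hat SG'\quad,
\end{equation}
with $G=(1-\hat SR)^{-1}$ and $G'=(1-R\hat S)^{-1}$. It counts the returns of a classical particle bouncing between the wire and a leaky reflector $\hat S$. We use it as a perturbed test function in the sense of \cite{PSV}. Since $X=\hat S+\hat SRG\hat S$, we have $\|X\|_*\le C/N$, and in particular $|\Psi|\le C/N$.

We apply It\^o's formula to $\Psi$, with $dX=X\,dR\,X+X\,dR\,X\,dR\,X$. The leading terms of \eqref{weak} combine through the identity
\begin{equation}\label{id}
(D+bR)X+X(D+Rb)+X\cR(R)X=-b+G\,\cR(\hat S)\,G'\quad ,
\end{equation}
which is checked by multiplying by $1-\hat SR$ on the left and by $1-R\hat S$ on the right. From $Re=e-\tau p$ we get $\epsilon G\pi=e-\tau Xp$, and hence $\epsilon\,p'\cdot G\pi=1-\tau\Psi$. Likewise $\epsilon\,\pi\cdot G'p=1-\tau\Psi$. By \eqref{Shat} and \eqref{id}, the leading terms contribute $-p'\cdot bp+(1-\tau\Psi)^2/\sigma$ to the drift of $\Psi$.

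All other contributions are $O(N^{-2})$. For the error terms of \eqref{wa} and \eqref{wb} this holds because the test vectors $Xp$ and $X^Tp'$ have entries $O(1/N)$. For $dp'\cdot X\,dp$, write $X_{ji}=\sum_ky_j^kz_i^k$ with $\sum_k(y_j^k)^2\le C/N$ and $\sum_k(z_i^k)^2\le C/N$. By \eqref{wc} its rate is at most
\[
\Big(\sum_k[y^k\cdot p']\Big)^{1/2}\Big(\sum_k[z^k\cdot p]\Big)^{1/2}\le C/N^2\quad .
\]
Finally, by \eqref{wc}, each component of $X\,dp$, $X^Tdp'$, $dR\,Xp$ and $dR^TX^Tp'$ has variance at most $CN^{-3}dx$. The two terms containing one factor $dR$ and one factor $dp$ or $dp'$ are sums of $N$ products of such components. The term with two factors $dR$ is a sum of $N^2$ such products with coefficients $O(1/N)$. We have thus shown that
\begin{equation}\label{dPsi}
\text{drift of }\Psi=\frac1\sigma-p'\cdot bp+O(N^{-2})\quad,\qquad[\Psi]\le\frac C{N^3}\quad ,
\end{equation}
where the second bound again follows from \eqref{wc}.

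For $\beta=1$ we must also control the last term of \eqref{theta}, which is at most $KI/N$ with $I=\sum_ip_i^2\le1$. By \eqref{wa} and \eqref{wc}, the drift of $I$ is at most $-2I/K+C/N$, and $[I]\le C/N$. We integrate these bounds and \eqref{dPsi} over $[0,L]$ and use \eqref{Milne}. The result is
\begin{equation}\label{Th}
|\Theta-2s|\le C(1+s)/N+|m_1|+|m_2|\quad ,
\end{equation}
where $m_1,m_2$ are continuous martingales with total quadratic variations at most $Cs/N^2$. The exponential martingale inequality now yields \eqref{conc}.

For the third step let $0<\nu\le1$. Denote by $\mu_\nu(T,\vartheta)$ the mean of $\eta^\nu(\vartheta)$, that is, the one-channel DMPK moment. From
\[
{\cal G}\eta^k=k(k-1-k\eta)\eta^k
\]
we read off three facts. The process $\eta^\nu$ is a supermartingale, $\mu_\nu(T,\vartheta)\ge T^\nu e^{-\vartheta}$, and $e^{-2\vartheta}\eta^{2\nu}$ is a supermartingale. Put $\vartheta_\pm=2s(1\pm\delta)$ with $C/N\le\delta\le1/2$, and let $P$ be the probability in \eqref{conc}. Optional stopping and the Cauchy--Schwarz inequality give
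\begin{align*}
\langle\tau^\nu\rangle&\le\langle\eta^\nu(\min(\Theta,\vartheta_-))\rangle\le\mu_\nu(T,\vartheta_-)+T^\nu e^{3s}P^{1/2}\quad,\\
\langle\tau^\nu\rangle&\ge\langle\eta^\nu(\max(\Theta,\vartheta_+))\rangle\ge\mu_\nu(T,\vartheta_+)-T^\nu e^{3s}P^{1/2}\quad .
\end{align*}
Both leading terms are at least $T^\nu e^{-3s}$. After increasing $C$ we obtain, for every point contact and all $s\ge1/2$,
\begin{equation}\label{point}
(1-e^{-cN^2\delta^2s})\,\mu_\nu(T,\vartheta_+)\le\langle\tau^\nu\rangle\le(1+e^{-cN^2\delta^2s})\,\mu_\nu(T,\vartheta_-)\quad .
\end{equation}
Since $|\partial_\vartheta\ln\mu_\nu|\le1$, this shows in passing that $\langle\tau^\nu\rangle/\mu_\nu(T,2s)\to1$ as $N\to\infty$, as long as $1/2\le s=o(N)$.

The one-channel moments are known \cite{Abr}. For $\nu<1/2$ the function $\eta^\nu\,{}_2F_1(\nu,\nu;1;1-\eta)$ lies between $\eta^\nu$ and $C_\nu\eta^\nu$, and it is an eigenfunction of $\cal G$ with eigenvalue $-\nu(1-\nu)$. For $\nu\ge1/2$ the Mehler--Fock transform gives
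\[
\mu_\nu(T,\vartheta)=2\int_0^\infty\!dk\,k\tanh(\pi k)\frac{|\Gamma(\nu-\frac12+ik)|^2}{\Gamma(\nu)^2}P_{-\frac12+ik}\Big(\frac2T-1\Big)e^{-(\frac14+k^2)\vartheta}\quad .
\]
The Legendre function equals one at $T=1$ and is bounded in modulus by $P_{-1/2}(2/T-1)\le CT^{1/3}$. The weight behaves as $k^2$ near $k=0$ if $\nu>1/2$, and as a constant if $\nu=1/2$. Furthermore $\mu_\nu(T,\vartheta)\ge(T/4)^\nu\mu_\nu(1,\vartheta)$, as one sees from \eqref{rt} with $N=1$. Inserting these facts in \eqref{point}, with $\delta=C/N$, we find for $s\ge1/2$
\begin{equation}\label{point2}
c_\nu T^\nu F_\nu(s)e^{-C\nu s/N}\le\langle\tau^\nu\rangle\le C_\nu T^aF_\nu(s)e^{C\nu s/N}\quad ,
\end{equation}
where $a=\nu$ if $\nu<1/2$ and $a=1/3$ otherwise.

The fourth step uses the fact that $r$ and $Z$ in \eqref{rt} are holomorphic in $r_0$ on the closed unit ball. Fix $M$, and let $g(r_0)=N-\Tr r^\dagger r$ be the conductance with contact $r_0$. For $r_0=z\,\text{diag}(0,1,\ldots,1)$ it is superharmonic in $z$. The value $z=0$ is the ideal lead, and each $|z|=1$ is a point contact with $T=1$. Hence
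\begin{equation}\label{lower}
g\ge\oint\tau\,\frac{d\arg z}{2\pi}\quad .
\end{equation}
By concavity and \eqref{point2}, this proves the lower bound in \eqref{main} for $\nu\le1$.

In the other direction, write a general contact as $r_0=U\,\text{diag}(z_n)V$ with $U,V$ unitary, and $V=U^T$ if $\beta=1$. Put $T_n=1-|z_n|^2$. Then
\begin{equation}\label{split}
g(r_0)=\sum_nT_nh_n\quad,\qquad h_n=\sum_j|(VZ)_{nj}|^2\quad .
\end{equation}
For every $\nu>0$, $h_n^\nu$ is subharmonic in each $z_m$. It is therefore bounded by its average when the $z_m$ with $m\ne n$ are moved to the unit circle with their Poisson measures. After this move $T_nh_n$ is the transmission through a point contact of transparency $T_n$. So $\langle(T_nh_n)^\nu\rangle$ obeys the upper bound \eqref{point2} with $T=T_n$.

We take as the contact the ideal lead together with the first segment of the wire, of length $\xi/2$. This segment is independent of the rest. To sum over $n$ without losing a factor $N$, we show that its transmission eigenvalues satisfy
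\begin{equation}\label{apriori}
\langle\Sigma^k\rangle\le C_{a,k}\quad,\qquad\Sigma=\sum_nT_n^a\quad,\qquad0<a<1,\quad k=1,2,\ldots
\end{equation}
Let $\cT=t^\dagger t$, with eigenvalues $T_n>0$. Write $r=U\sqrt{1-T}\,V$, with $T=\text{diag}(T_n)$, and put $d\hat B=U^\dagger dB\,V^\dagger$. In the eigenbasis of $\cT$, \eqref{Ito} gives
\[
d\cT=-\sqrt T\left(d\hat B\sqrt{1-T}+\sqrt{1-T}\,d\hat B^\dagger+d\hat B\,T\,d\hat B^\dagger\right)\sqrt T\quad .
\]
By \eqref{hyp}, $\langle|d\hat B_{nm}|^2\rangle=w_{nm}dx$ with $w_{nm}\ge1/2KN$. The drift of $\Sigma=\Tr\cT^a$ is
\[
-a\sum_{nm}w_{nm}T_nT_m\left(T_n^{a-1}+(1-T_m)\frac{T_n^{a-1}-T_m^{a-1}}{T_m-T_n}\right)\quad ,
\]
where the quotient is read as a derivative when $T_n=T_m$. All terms of the sum are positive. If $T_m\ge T_n$, the quotient is at least $(1-a)T_n^{a-1}/T_m$, so the term is at least $w_{nm}(1-a)T_n^a\ge w_{nm}(1-a)T_n^aT_m^a$. The drift is thus at most $-a(1-a)\Sigma^2/4KN$. Also $[\Sigma]\le C\Sigma/N$, by \eqref{noise}. Consequently $y=\langle\Sigma^k\rangle$ obeys
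\[
N\,dy/dx\le-c_{a,k}\,y^{1+1/k}+C_{a,k}\quad .
\]
This gives \eqref{apriori} at $x=\xi/2\ge cN$, whatever the initial value.

For $\nu\le1$ we have $g^\nu\le\sum_n(T_nh_n)^\nu$, and the upper bound in \eqref{main} follows from \eqref{point2} and \eqref{apriori}. For $\nu>1$, Minkowski's inequality in \eqref{split} and $\tau^\nu\le\tau$ give
\[
\langle g^\nu\rangle\le CF_1(s)e^{Cs/N}\Big\langle\Big(\sum_nT_n^{1/3\nu}\Big)^\nu\Big\rangle\quad ,
\]
and \eqref{apriori} applies again. The lower bound for $\nu>1$ follows from H\"older's inequality in the form $\langle g^\nu\rangle\ge\langle g\rangle^{4\nu-3}/\langle g^{3/4}\rangle^{4\nu-4}$. This completes the proof of \eqref{main}.

We now return to the tight-binding wire,
\[
\psi_{n+1}+\psi_{n-1}+(h_\perp+\lambda V_n)\psi_n=E\psi_n\quad ,
\]
placed between clean leads. The diagonal matrices $V_n$ have independent, identically distributed, bounded entries with mean zero and variance one. For $\beta=1$ the cross-section $h_\perp$ is an open chain of $N$ sites. For $\beta=2$ it is a ring of odd length $N$, threaded by a flux which is not a multiple of half a flux quantum. The transverse hopping $t_\perp>0$ satisfies $|E|+2t_\perp<2$. All modes $\chi_i$ then propagate, with distinct wave numbers $k_i$ and with velocities $v_i=2\sin k_i$ bounded away from zero. We exclude the countably many energies at which the $k_i$ and $\pi$ are rationally dependent.

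As $\lambda\to0$ with $x=\lambda^2n$ fixed, the transfer matrix converges in law, up to diagonal phases, to the solution of \eqref{M} \cite{BDR,limit}. The rates are
\begin{equation}\label{rates}
b_{ij}=\frac1{v_iv_j}\sum_y|\chi_i(y)|^2|\chi_j(y)|^2\quad,\qquad f_{ij}=b_{ij}\quad(i\ne j)\quad .
\end{equation}
The sum over $y$ lies between $1/(N+1)$ and $2/(N+1)$, and $b$ is a Gram matrix. So \eqref{hyp} holds with $K$ independent of $N$. Equation \eqref{Boltz} reduces to $1/\ell_i=\sum_jb_{ij}$.

The uniformity of \eqref{point2} in the contact allows us to take the length to infinity \emph{before} the disorder is made small. \emph{For a wire of $n$ columns with $N\ge N_0$, and for $0<\nu\le1$,}
\begin{equation}\label{lattice}
\frac{\xi}{\lambda^2n}\ln\langle g^\nu\rangle\to-\kappa_\nu+O(\nu/N)\quad,\qquad
\frac{\xi}{\lambda^2n}\langle\ln g\rangle\to-2+O(1/N)\quad .
\end{equation}
Here $\kappa_\nu=2\nu(1-\nu)$ for $\nu<1/2$ and $\kappa_\nu=1/2$ otherwise. The arrows refer to both the upper and the lower limits, as first $n\to\infty$ and then $\lambda\to0$.

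To see this, consider the ratio $h=\tau/T=|u_0'^\dagger Z|^2$ for a point contact $(r_0,u_0')$. It is continuous in $M$ and in the contact, on the compact set of contacts obtained by including $T=0$. It satisfies $\|M\|^{-2}\le h\le\|M\|^4$, and it is multiplicative over successive blocks of the wire. For $j$ independent blocks, $\langle h^\nu\rangle$ therefore lies between the $j$th powers of the infimum and of the supremum over contacts of its one-block value. Take blocks of $\lfloor L/\lambda^2\rfloor$ columns. All moments of their norms stay bounded as $\lambda\to0$, so the infimum and the supremum converge to those for \eqref{M}.

We bound the infimum by \eqref{point2}, and likewise the supremum when $\nu<1/2$, and then let $L\to\infty$. Equations \eqref{lower} and \eqref{split}, the latter with $r_0=0$, transfer the bounds to $g$. For $\nu\ge1/2$ the upper bound follows from $g\le N$ by comparison with orders just below $1/2$. The lower bound on $\langle\ln g\rangle$ is obtained in the same way from \eqref{lower} and \eqref{Th}, because \eqref{tau} gives $\langle\ln h\rangle=-\langle\Theta\rangle$. The upper bound follows from $\langle\ln g\rangle\le\nu^{-1}\ln\langle g^\nu\rangle$ as $\nu\to0$. This proves \eqref{lattice}.

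Two consequences of these results bear on the use of the DMPK equation in the localized regime. The first is that one-parameter scaling extends to the rare samples of a thick wire. By \eqref{lattice}, the typical conductance decays $4+O(1/N)$ times faster than the mean. By \eqref{main}, every positive moment agrees with \eqref{F} within constant factors up to lengths of order $N\xi$, and with a relative error $O(1/N)$ in the exponent beyond. When $N$ and $s$ tend to infinity in any manner, \eqref{main} and the one-sided large deviation theorem of \cite{PS} give
\begin{equation}\label{ldp}
s^{-1}\ln\text{Prob}(\ln g\ge-ys)\to-(2-y)^2/8\quad,\qquad0<y<2\quad .
\end{equation}
This is the tail of the DMPK log-normal law, with mean $-2s$ and variance $4s$, over the whole range between the typical conductance and values of order one.

The second consequence concerns the mfp to be inserted in the equation. For the rare samples, as predicted for the typical ones \cite{EL}, it is the arithmetic mean $\sigma/N$ of the channel mfp's. For the rates \eqref{rates}, the usual definition $N/\sum_{ij}b_{ij}$ is their harmonic mean, which is smaller unless all $\ell_i$ are equal. The length $\ell_0$ of \eqref{l0} is smaller still, by a factor $2/N$. The expression $(\beta N+2-\beta)\ell_0$ of \cite{H} thus stays bounded as $N$ grows, and cannot be the localization length. The order $1/N$ of the error in \eqref{main} is optimal for $\xi$ as defined in \eqref{xi}. Indeed, the isotropic rates $b_{ij}=(1+\delta_{ij})/(N+1)\ell$ with $\beta=1$ give $\xi=N\ell$, whereas the exact DMPK length is $(N+1)\ell$. We have not determined the constant prefactors in \eqref{main}. Evanescent or grazing channels, which violate the assumptions made here, remain to be treated.

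\begin{thebibliography}{99}
\bibitem{D} O.N. Dorokhov, JETP Lett. {\bf 36}, 318 (1982).
\bibitem{MPK} P.A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) {\bf 181}, 290 (1988).
\bibitem{Mello} P.A. Mello, Phys. Rev. Lett. {\bf 60}, 1089 (1988).
\bibitem{Been} C.W.J. Beenakker, Rev. Mod. Phys. {\bf 69}, 731 (1997).
\bibitem{H} J. Heinrichs, \emph{The DMPK equation for mesoscopic quantum transport revisited}, arXiv preprint (February 2013).
\bibitem{Abr} M.E. Gertsenshtein and V.B. Vasil'ev, Theory Probab. Appl. {\bf 4}, 391 (1959); A.A. Abrikosov, Solid State Commun. {\bf 37}, 997 (1981).
\bibitem{Zirn} M.R. Zirnbauer, Phys. Rev. Lett. {\bf 69}, 1584 (1992); A.D. Mirlin, A. M\"uller-Groeling and M.R. Zirnbauer, Ann. Phys. (N.Y.) {\bf 236}, 325 (1994); K. Frahm, Phys. Rev. Lett. {\bf 74}, 4706 (1995).
\bibitem{EL} K.B. Efetov and A.I. Larkin, Sov. Phys. JETP {\bf 58}, 444 (1983); O.N. Dorokhov, Phys. Rev. B {\bf 37}, 10526 (1988).
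\bibitem{MT} P.A. Mello and S. Tomsovic, Phys. Rev. Lett. {\bf 67}, 342 (1991); J.T. Chalker and M. Bernhardt, Phys. Rev. Lett. {\bf 70}, 982 (1993).
\bibitem{SB} H. Schulz-Baldes, Geom. Funct. Anal. {\bf 14}, 1089 (2004).
\bibitem{BDR} S. Bachmann and W. De Roeck, J. Stat. Phys. {\bf 139}, 541 (2010); S. Bachmann, M. Butz and W. De Roeck, J. Stat. Phys. {\bf 148}, 164 (2012); B. Valk\'o and B. Vir\'ag, Trans. Amer. Math. Soc. {\bf 366}, 3709 (2014).
\bibitem{GR} P. Ghosal and G. Remy, arXiv:2611.15085.
\bibitem{Gr} A. Grabsch, arXiv:2611.34455.
\bibitem{norm} For a real matrix, $\|X\|_*$ is the least value of $\max_i|y_i|\max_j|z_j|$ over all representations $X_{ij}=y_i\cdot z_j$ by Euclidean vectors. With $\|\cdot\|$ the operator norm and $\circ$ the entrywise product, $\|X\circ Y\|\le\|X\|_*\|Y\|$ and $\|X\circ Y\|_*\le\|X\|_*\|Y\|_*$. See G. Pisier, \emph{Similarity Problems and Completely Bounded Maps} (Springer, 2001), Chap.~5. Directly from the definition, $\|XYZ\|_*\le N\max|X_{ij}|\,\|Y\|\max|Z_{ij}|$ for $N\times N$ matrices.
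\bibitem{clock} The stationary mean of $\theta/2$ is the analogue of the formula of \cite{SB} for the smallest Lyapunov exponent in terms of channel weights.
\bibitem{Chandra} The equation $\cR(S)=0$ is the invariance equation of radiative transfer, and $\pi$ is the escape profile of the Milne problem. See S. Chandrasekhar, \emph{Radiative Transfer} (Oxford, 1950).
\bibitem{PSV} G.C. Papanicolaou, D. Stroock and S.R.S. Varadhan, in \emph{Papers from the Duke Turbulence Conference} (Duke University, 1977).
\bibitem{limit} In the interaction picture one column multiplies $M$ by $1+\lambda Y_n$, where the $Y_n$ are independent, centred and satisfy $Y_n^2=0$. Their entries are $\pm i(v_iv_j)^{-1/2}\langle\chi_i|V_n|\chi_j\rangle e^{in(\pm k_i\pm k_j)}$. Averaging the covariances over $n$ leaves only pairs whose phases cancel identically. For real modes this gives the class $\beta=1$. On the ring $\sum_y(\bar\chi_i\chi_j)^2=0$ for $i\ne j$, which gives $\beta=2$. Convergence follows from the standard diffusion approximation: S.N. Ethier and T.G. Kurtz, \emph{Markov Processes} (Wiley, 1986), Chap.~7. The limit also contains diagonal entries of $dA$ and $dA'$. They are removed by multiplying $M$ from the left by a random diagonal unitary matrix, which changes neither $g$, nor $\tau$, nor the law of the other noises.
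\bibitem{PS} D. Plachky and J. Steinebach, Period. Math. Hungar. {\bf 6}, 343 (1975). If $s^{-1}\ln\langle e^{\nu\omega_s}\rangle$ converges on an open interval of positive $\nu$ to a smooth, strictly convex function $\varphi$, then $s^{-1}\ln\text{Prob}(\omega_s\ge s\varphi'(\nu))\to\varphi(\nu)-\nu\varphi'(\nu)$ on that interval.
\end{thebibliography}
\end{document}
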